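\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{bm}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vQ}{\mathbf{Q}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Bosonicity and lasing threshold of intersubband cavity polaritons\\ at arbitrary excitation density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate in closed form the phonon-induced scattering of intersubband cavity polaritons when polaritons and electrons have comparable densities. We first solve the problem for the polariton Fock states that De Liberato and Ciuti treated by numerical recursion. These states are not stationary, and we show that this matters already at first order in the density. For the stationary states we obtain the bosonicity factor to all orders in the pump density for any cavity dispersion, and to all orders in both pump and signal densities for a flat or linear dispersion. In a resonant cavity the first-order Pauli reduction cancels exactly. Including losses and dephasing, we derive the threshold equation and, for a resonantly pumped cavity with narrow lines, a necessary and sufficient condition for lasing without inversion.
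\end{abstract}
\maketitle

A transition into a mode holding $n$ bosons is $n+1$ times faster than a transition into an empty mode. This enhancement provides the gain of the polariton laser \cite{Imamoglu}. When the bosons are made of fermions, the exclusion principle modifies the rule at high density \cite{Combescot}. A laser needs a dense pump, so the size of the modification can decide whether a device has a threshold at all.

Intersubband cavity polaritons \cite{Dini} are well suited to this question, because their saturation density is set by the doping \cite{Colombelli}. De Liberato and Ciuti \cite{DC} showed that their scattering by longitudinal optical (LO) phonons can be stimulated. They described the departure from Bose statistics by a factor $B^n_m$, where $m$ and $n$ are the pump and signal occupations, and evaluated it numerically from a recursion. For $N$ electrons they found $B^n_m\simeq1-\zeta(m+n)/N$ at low density, with $\zeta$ between 0 and 1. Later work derived a quartic bosonic Hamiltonian valid to lowest order in the density \cite{Nguyen}, developed mean-field models \cite{Nespolo,Jeannin}, and observed spontaneous phonon scattering \cite{Manceau,Goulain} and polariton-polariton amplification \cite{Knorr}. Most recently, Goulain {\it et al.} \cite{Goulain} added phonons to the optical Bloch equations. They simulated the pump-probe gain, estimated the threshold, and gave a necessary condition for reaching it. To our knowledge, neither the scattering amplitude between the actual many-polariton states nor a sharp lasing criterion has been obtained.

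In this Letter, we derive both. We begin by solving the problem posed in Ref.~\cite{DC} at finite $N$ [Eq.~(\ref{BF})]. We then replace its Fock states by stationary states, which changes the answer even at first order in $m/N$ [Eqs.~(\ref{Btrue}), (\ref{zeta}) and (\ref{elliptic})]. Finally we include dissipation and find the smallest phonon coupling that allows lasing [Eq.~(\ref{criterion})]. The stationary-state results hold to leading order in $1/N$ at fixed densities. They use known tools: the sideband response of driven two-level systems \cite{Mollow}, the fluctuations of a saturable polariton condensate \cite{Eastham}, and the elliptic solutions of the Tavis-Cummings \cite{TC,Bonifacio} and Maxwell-Bloch \cite{Crisp} equations.

We keep the model of Ref.~\cite{DC}, with two parallel subbands, rotating-wave coupling, and neither Coulomb interaction nor recoil. Without recoil, electron $j$ is a two-level system with lowering operator $\sigma_j$ at a fixed position $\vr_j$. We set $\hbar=1$ and measure optical frequencies from the transition frequency $\omega_{12}$. The Hamiltonian is the sum of
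\begin{widetext}
\begin{equation}
\label{H}
H_{lm}=\sum_{\vk}\delta_{\vk}a^\dagger_{\vk}a_{\vk}+\frac{\Omega}{\sqrt N}\sum_{\vk,j}\left(a_{\vk}e^{i\vk\cdot\vr_j}\sigma_j^\dagger+{\rm h.c.}\right),\qquad
H_{ph}=\sum_{\vQ,q_z}\left[\omega_{LO}d^\dagger_{\vQ,q_z}d_{\vQ,q_z}+C_{\vQ,q_z}\left(d^\dagger_{\vQ,q_z}\rho_{\vQ}+{\rm h.c.}\right)\right].
\end{equation}
\end{widetext}
Here $a_{\vk}$ and $d_{\vQ,q_z}$ destroy photons and phonons, $\delta_{\vk}$ is the cavity detuning, and $2\Omega$ is the vacuum Rabi splitting. The operator $\rho_{\vQ}=\sum_je^{-i\vQ\cdot\vr_j}\sigma^\dagger_j\sigma_j$ is the density in the second subband, and $C=C_{22}-C_{11}$ is the difference of the two intrasubband couplings. We omit the coupling to the total density, which commutes with $H_{lm}$. Phonon transitions between the subbands will enter through a decay rate.

The gas is homogeneous: for $\vk\neq0$, the sum $N^{-1}\sum_je^{i\vk\cdot\vr_j}$ has zero mean and variance at most $1/N$ in an ideal Fermi gas at any temperature. We set it to zero. This is the approximation $D_{\vq,\vq'}\ket F=0$ of Ref.~\cite{DC}, where $\ket F$ is the ground state.

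At low density the signal polariton is created by $p^\dagger=\alpha a_{\vq}^\dagger+\beta b_{\vq}^\dagger$, with $b^\dagger_{\vq}=N^{-1/2}\sum_je^{i\vq\cdot\vr_j}\sigma_j^\dagger$ and $\beta>0$. Writing $\delta=\delta_{\vq}$, its frequency $\eps_s$ obeys $\eps_s(\eps_s-\delta)=\Omega^2$, and $\alpha^2/\beta^2=\eps_s/(\eps_s-\delta)$. The pump has frequency $\eps$, and its other parameters carry a prime. With $\vQ=\vq'-\vq$, the bosonicity factor is defined by
\begin{equation}
\label{Bdef}
|\bra{n+1,m-1}\rho_{\vQ}\ket{n,m}|^2=(n+1)\,m\,\beta^2\beta'^2B^n_m .
\end{equation}
The resonant golden-rule rate is this quantity times $4g^2/(N\Gamma_{LO})$, where $g^2=N\sum_{q_z}C^2_{\vQ,q_z}$ and $\Gamma_{LO}$ is the phonon decay rate.

Let us first take for $\ket{n,m}$ the normalized Fock states $p^{\dagger n}p'^{\dagger m}\ket F$ of Ref.~\cite{DC}, with $\vQ\ne0$ and $m+n<N$, and call the result $B_F$. These states are generated by $\ket\Psi=\exp(xp^\dagger+x'p'^\dagger)\ket F$, which is a product over photon modes and electrons. Put $u=\beta^2|x|^2/N$ and $u'=\beta'^2|x'|^2/N$, and define $s$, $s'$ near zero by
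\begin{equation}
u=\lambda s,\qquad u'=\lambda s',\qquad \lambda^{-1}=(1-s)(1-s').
\end{equation}
Electron $j$ contributes to $\langle\Psi|\Psi\rangle$ the factor
\begin{equation*}
1+u+u'+2\sqrt{uu'}\cos\theta_j=\lambda\,|1+\sqrt{ss'}e^{i\theta_j}|^2,
\end{equation*}
where $\theta_j=\vQ\cdot\vr_j+\arg(x^*x')$. Its excitation probability is one minus the inverse of this factor. Averaged over $\theta_j$, the logarithm of the factor gives $\ln\lambda$. The inverse of the factor has first Fourier coefficient $-\sqrt{ss'}/J$, with $J=\lambda(1-ss')$. Therefore
\begin{align}
\langle\Psi|\Psi\rangle&=e^{N(\tau u+\tau'u')}\lambda^N,\nonumber\\
\bra\Psi\rho_{\vQ}\ket\Psi&=\beta\beta'x^*x'\,e^{N(\tau u+\tau'u')}\lambda^{N-1}/J,
\label{gen}
\end{align}
where $\tau=\alpha^2/\beta^2$ and $\tau'=\alpha'^2/\beta'^2$.

The Jacobian $\partial(\ln u,\ln u')/\partial(\ln s,\ln s')$ equals $J$. By Cauchy's formula, the coefficient of $u^iu'^j$ in a function $Y$ is thus the coefficient of $s^is'^j$ in $YJ\lambda^{-i-j}$. For $Y=\lambda^N$ and $Y=\lambda^{N-1}/J$, the binomial series gives respectively
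\begin{align}
c_{ij}&=\frac{N}{N-i-j}\binom{N-1-j}{i}\binom{N-1-i}{j},\nonumber\\
\tilde c_{ij}&=\binom{N-2-j}{i}\binom{N-2-i}{j}.
\end{align}
Define
\begin{equation}
\label{Nnm}
\cN_{n,m}=\sum_{i\le n,\,j\le m}\frac{(N\tau)^{n-i}(N\tau')^{m-j}}{(n-i)!\,(m-j)!}\,c_{ij},
\end{equation}
and let $\tilde\cN_{n,m}$ be the same sum with $\tilde c_{ij}$. Matching powers of $x$, $x'$ and their conjugates in Eq.~(\ref{gen}), we find
\begin{equation}
\label{BF}
(n+1)\,m\,\beta^2\beta'^2B_F=\frac{N^2\,\tilde\cN_{n,m-1}^{\,2}}{\cN_{n,m}\,\cN_{n+1,m-1}} .
\end{equation}
No recursion is left. For pure matter excitations each sum has one term, and
\begin{equation}
B_F=\frac{(N-m-n)^2}{(N-m)(N-n-1)} .
\end{equation}

For large $N$, put $\nu=i/N$, $\nu'=j/N$ and $h=1-\nu-\nu'$. Then $c_{i+1,j}/c_{ij}\to h^2/[\nu(1-\nu)]$. The Hessian of $-N^{-1}\ln c_{ij}$ has positive trace and determinant $1/[\nu\nu'(1-\nu)(1-\nu')]$. The positive terms of Eq.~(\ref{Nnm}) therefore concentrate at a single maximum, given by $n/N=\nu+\tau\nu(1-\nu)/h^2$ and the analogous equation for $m/N$. There $\tilde c_{i,j-1}/c_{ij}\to h\nu'/(1-\nu)$ and $c_{i+1,j-1}/c_{ij}\to\nu'(1-\nu')/[\nu(1-\nu)]$, so that
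\begin{equation}
\label{BFlimit}
B_F=\frac{h^6\,(1-\nu)^{-1}(1-\nu')^{-1}}{[\beta^2h^2+\alpha^2(1-\nu)][\beta'^2h^2+\alpha'^2(1-\nu')]} .
\end{equation}
For $n\ll m\ll N$ this is $1-\zeta_Fm/N$, with
\begin{equation}
\zeta_F=\beta'^2(4-2\beta^2-\beta'^2).
\end{equation}
This slope can exceed one: it is $5/4$ for $\beta^2=\beta'^2=1/2$.

The golden rule, however, requires eigenstates of $H_{lm}$. The Pauli principle that reduces the norm of a Fock state also changes its coupling to light, so that it is no longer an eigenstate. To find the stationary states we use the fact that the collective variables have commutators of order $1/N$. For $N\to\infty$ at a fixed number of cavity modes they obey closed classical equations, and their fluctuations are bosons governed by the linearized equations \cite{Hepp}.

Let $P(\vr)$ and $f(\vr)$ be the local averages of $\sigma_j$ and $\sigma^\dagger_j\sigma_j$. Put $w=1-2f$ and $E_{\vk}=\Omega a_{\vk}/\sqrt N$. The equations are
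\begin{align}
i\dot E_{\vk}&=(\delta_{\vk}-i\kappa)E_{\vk}+\Omega^2P_{\vk}+{\rm drive},\nonumber\\
i\dot P&=(\phi-i\gamma)P+wE,\nonumber\\
\dot f&=-\gamma_1f+2\,{\rm Im}(EP^*).
\label{MB}
\end{align}
Here $\phi$ is the shift of the transition produced by the phonons, with its static part absorbed in $\omega_{12}$. We have included the decay rates $\kappa$, $\gamma$ and $\gamma_1$ of the field, the polarization and the population. A plane-wave pump, $P=P_0e^{i(\vq'\cdot\vr-\eps t)}$ with $P_0$ real, has $wE_0=(\eps+i\gamma)P_0$.

We perturb this state with $\phi=\phi_1e^{i(\vQ\cdot\vr-\omega t)}+{\rm c.c.}$ Let $f_1$, $P_+$ and $P_-$ be the amplitudes of $e^{i(\vQ\cdot\vr-\omega t)}$ in $f$, $P$ and $P^*$, after removing the pump phase. The field equation gives $E_\pm=\Sigma_\pm P_\pm$. We define
\begin{align}
\Sigma_\pm&=\frac{\Omega^2}{\eps-\delta_{\vq'\pm\vQ}\pm(\omega+i\kappa)},\nonumber\\
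D_\pm&=\eps\pm(\omega+i\gamma)-w\Sigma_\pm .
\end{align}
With $f$ and $w$ now denoting the unperturbed values, the other two equations become
\begin{align*}
D_\pm P_\pm&=[\phi_1-2f_1(\eps\pm i\gamma)/w]P_0,\\
w(\omega+i\gamma_1)f_1&=P_0\sum_\pm(\omega+2i\gamma\mp D_\pm)P_\pm .
\end{align*}
Eliminating $P_\pm$, we obtain the response $\chi=f_1/\phi_1$:
\begin{equation}
\label{chi}
\frac1\chi=\frac{w(\omega+i\gamma_1)-4i\gamma P_0^2/w}{P_0^2(\omega+2i\gamma)G}+\frac2w\Big(\eps+i\gamma\frac{\tilde G}{G}\Big),
\end{equation}
where $G=D_+^{-1}+D_-^{-1}$ and $\tilde G=D_+^{-1}-D_-^{-1}$. This holds for any dispersion, including $\vQ=0$. Unlike the equations of Ref.~\cite{Goulain}, it keeps the anti-Stokes wave $P_+$, and the phonons couple to $f$ instead of $|P|^2$.

Without losses or drive, the pump is a pure state with $P_0^2=f(1-f)$ and $\eps(\eps-\delta')=w\Omega^2$. Adding matter and photon numbers gives
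\begin{equation}
\label{m}
\frac mN=f+\frac{E_0^2}{\Omega^2}=\frac{P_0^2}{w}\Big(R_0-\frac{f}{1-f}\Big),
\end{equation}
where $R_0=1+\eps^2/(w\Omega^2)$. The poles of $\chi$ solve $1/G=-A$, with $A=2\eps P_0^2/w^2$. Let $W$ be the pole that tends to $\eps-\eps_s$ as $m\to0$. We follow it as long as it stays real and simple. Near it, $\chi\simeq Z/(W-\omega)$. Since $\partial_\omega D_\pm=\pm R_\pm$, with $R_\pm=1+w\Sigma_\pm^2/\Omega^2$, the residue is
\begin{equation}
Z=\frac{P_0^2}{w}\frac{(1-r)^2}{R_--r^2R_+},\qquad r=-\frac{D_-}{D_+}=\frac{A}{A+D_+},
\end{equation}
all evaluated at $\omega=W$.

The operator $\rho_{\vQ}/\sqrt N$ is linear in the fluctuation bosons. By the Kubo formula, the creation operator of the dressed signal appears in it with amplitude $\sqrt Z$. The left side of Eq.~(\ref{Bdef}) is therefore $(n+1)NZ$ for $n\ll N$. The stimulation factor remains exactly $n+1$, and
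\begin{equation}
\label{Btrue}
B=\frac{(1-r)^2}{\beta^2\beta'^2\,(R_--r^2R_+)\,[R_0-f/(1-f)]}
\end{equation}
to all orders in the pump density.

To compare with $B_F$, we expand to first order in $f\simeq\beta'^2m/N$. We assume $D_+\neq0$, which excludes phase-matched four-wave mixing. Then $r=2\eps f/D_+$, and the pump and signal frequencies shift by $-2\beta'^2\eps f$ and $-2\beta^2(\eps+\eps_s)f$. It follows that
\begin{align*}
\ln(\beta'^2R_0)&=(4\alpha'^4-2\alpha'^2)f,\\
\ln(\beta^2R_-)&=[4\alpha^4(1+\eps/\eps_s)-2\alpha^2]f .
\end{align*}
Hence $B=1-\zeta m/N$, with
\begin{equation}
\label{zeta}
\zeta=4\beta'^2\Big[\alpha'^4+\alpha^4\Big(1+\frac{\eps}{\eps_s}\Big)+\frac{\eps}{D_+}\Big]-\zeta_F .
\end{equation}
The Fock states thus do not give the leading correction, which depends on the cavity dispersion as well as on the Hopfield coefficients.

As an example, take scattering from the upper to the lower branch with $\beta=\beta'$ and a linear dispersion. Then $\eps_s=-\eps$ and $D_+=8\eps/3$, so that $\zeta=\beta^2(1-2\alpha^2)(1-4\alpha^2)/2$. For $\beta=0.5$, the value quoted in Ref.~\cite{DC}, we get $\zeta=1/8$ instead of $\zeta_F=13/16$. For $1/4<\alpha^2<1/2$ the slope is negative, and the matrix element exceeds that of ideal bosons.

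For a flat resonant cavity ($\delta_{\vk}=0$) we have $\eps=\Omega\sqrt w$ and $G=2\eps/(4\eps^2-\omega^2)$. This gives $W=\Omega\sqrt{3w+1/w}$ and
\begin{equation}
\label{Bres}
B=\frac{4w(1+w)}{(1+3w)\sqrt{1+3w^2}},\quad \frac mN=\frac{(1-w)(1+3w)}{4w}.
\end{equation}
Here $\zeta=0$, and $B$ is still $4/\sqrt{27}\simeq0.77$ at $m=N$.

The cancellation can be checked without any large-$N$ argument. For one resonant mode and two excitations, $H_{lm}$ is a $3\times3$ tridiagonal matrix with off-diagonal elements $t_0=\sqrt2\,\Omega$ and $t_1=t_0\sqrt{1-1/N}$. The squared matrix element of $\rho_0$ between its top and middle levels is $2t_0^2t_1^2/(t_0^2+t_1^2)^2$. Thus $B^0_2=1-(2N-1)^{-2}$, with no term of order $1/N$.

We now let the signal be macroscopic too, starting with a single cavity mode ($\vQ=0$). At fixed $X=(m+n)/N$, the energy per electron is $\delta X+\cE$, with
\begin{equation}
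\cE=-\delta f+2\Omega\sqrt{f(1-f)(X-f)}\cos\vartheta .
\end{equation}
The relative phase $\vartheta$ of field and polarization is conjugate to $Nf$, and $n$ counts the levels from the top. For large $N$, levels follow the Bohr-Sommerfeld rule, and the matrix element between levels $n$ and $n+l$ is the $l$th Fourier coefficient of the classical motion \cite{Braun}. The quantization rule reads
\begin{equation}
\label{BS}
\frac nN=\int_0^{\min(1,X)}\frac{df}{\pi}\arccos\frac{\cE+\delta f}{2\Omega\sqrt{f(1-f)(X-f)}},
\end{equation}
where the argument is clipped to $[-1,1]$. The motion obeys
\begin{align*}
\dot f^2&=4\Omega^2f(1-f)(X-f)-(\cE+\delta f)^2\\
&=4\Omega^2(f-f_a)(f_b-f)(f_c-f),
\end{align*}
which defines the roots $f_a\le f_b\le f_c$. For $f_b<f_c$ its solution is \cite{Bonifacio}
\begin{equation*}
f=f_a+(f_b-f_a)\,{\rm sn}^2\big(\Omega\sqrt{f_c-f_a}\,t,k\big),
\end{equation*}
with $k^2=(f_b-f_a)/(f_c-f_a)$. The frequency is $W=\pi\Omega\sqrt{f_c-f_a}/K$, where $K$ and $K'$ denote the complete elliptic integrals of the first kind with moduli $k$ and $\sqrt{1-k^2}$. The $l$th Fourier coefficient of $k^2{\rm sn}^2$ has modulus $\pi^2l/[2K^2\sinh(l\pi K'/K)]$ \cite{DLMF}. Hence
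\begin{equation}
\label{elliptic}
|\bra{n+l,m-l}\rho_{l\vQ}\ket{n,m}|=\frac{NW^2}{2\Omega^2}\,\frac{l}{\sinh(l\pi K'/K)} .
\end{equation}
The case $l=1$ gives $B^n_m$ at arbitrary $m/N$ and $n/N$. For $l\ge2$, one phonon of frequency $lW$ converts $l$ polaritons at once, a process that ideal bosons lack.

Equation (\ref{elliptic}) extends to $\vQ\neq0$ whenever $\delta_{\vq'+l\vQ}=\delta'+l(\delta'-\delta)$. This covers a flat dispersion and collinear scattering in a linear one. Take a single-mode solution with auxiliary parameters $\tilde\Omega$, $\tilde\delta$ and level index $\tilde n$. Its fields are sums of harmonics $E_l$, $P_l$ of frequency $\eps+lW$, where $\eps=\partial(\tilde\delta X+\cE)/\partial X$ at fixed $\tilde n$. Give harmonic $l$ the wave vector $\vq'+l\vQ$. Each electron then sees the original field, up to a delay and a phase, so the Bloch equations still hold. The field equation $(\eps+lW-\tilde\delta)E_l=\tilde\Omega^2P_l$ becomes that of the planar cavity for every $l$ if
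\begin{equation}
\label{map}
\xi=1-\frac{\delta'-\delta}{W},\quad \tilde\Omega^2=\frac{\Omega^2}{\xi},\quad \eps-\delta'=\xi(\eps-\tilde\delta).
\end{equation}
We need $\xi>0$. At low density $\xi=-\Omega^2/(\eps\eps_s)$, which is positive for every process from the upper to the lower branch.

It remains to count the quanta of this travelling wave. Each photon in harmonic $l$ adds $l+1$ to the action $m$ and $-l$ to the action $n$. The photon numbers $N|E_l|^2/\Omega^2$ are $1/\xi$ times the auxiliary ones, while the electronic contributions are unchanged. The sum $\sum_ll|E_l|^2$ follows by multiplying the field equation by $E_l^*$ and summing over $l$. With $\bar f$ the time average of $f$, we obtain
\begin{align}
\frac{m+n}{N}&=\bar f+\frac{X-\bar f}{\xi},\nonumber\\
\frac{n-\tilde n}{N}&=\frac{1-\xi}{\xi}\,\frac{2(\eps-\tilde\delta)(X-\bar f)-\cE-\tilde\delta\bar f}{2W}.
\label{actions}
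\end{align}
Equations (\ref{BS}) and (\ref{elliptic}), evaluated with the auxiliary parameters, together with Eqs.~(\ref{map}) and (\ref{actions}), give the planar amplitude in parametric form.

The difference from the Fock states can be large. For $\delta_{\vk}=0$ and $m=n<N/2$ we have $\xi=1$, $\cE=0$ and $k^2=X$, so that
\begin{equation*}
B=\frac{4\pi^4}{X^2K^4\sinh^2(\pi K'/K)} .
\end{equation*}
At $m=n=N/4$ this equals $0.99$, whereas Eq.~(\ref{BFlimit}) gives $0.53$.

We now restore the losses and determine the threshold. The steady state of Eqs.~(\ref{MB}) has
\begin{equation}
\label{steady}
P_0^2=\eta fw,\qquad \eta=\gamma_1/2\gamma\le1 .
\end{equation}
In particular $w>0$, so there is never population inversion. The phonon amplitudes obey $i\dot d=(\omega_{LO}-i\Gamma_{LO}/2)d+NCf_1$. Eliminating them gives
\begin{equation}
\label{char}
(\omega+i\Gamma_{LO}/2)^2-\omega_{LO}^2=2\omega_{LO}\,g^2\chi(\omega).
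\end{equation}
Lasing starts when a root of this equation crosses into the upper half plane. With Eqs.~(\ref{chi}) and (\ref{steady}), this is an algebraic condition valid for any dispersion, pump frequency and saturation. Unlike a rate equation, it does not require the phonon to decay faster than the polariton.

We solve it for a flat resonant cavity with $\kappa=\gamma=\Gamma_{loss}/2$. The pump follows the saturated upper polariton, $\eps=\Omega\sqrt w$. With $z=\omega+i\gamma$ we have $G=2\eps/(4\eps^2-z^2)$ and $\tilde G/G=(2\eps^2-z^2)/(\eps z)$, and Eq.~(\ref{chi}) becomes
\begin{widetext}
\begin{equation}
\label{chires}
\chi=\frac{2\eps\eta f\,(\omega+2i\gamma)}{(\omega+i\gamma_1)(4\eps^2-z^2)+4\eta f\Omega^2\omega+4\eta f\gamma^2(z^2-2\eps^2)/(wz)} .
\end{equation}
\end{widetext}
We take the narrow-line limit $\gamma,\Gamma_{LO},g\ll\Omega,\omega_{LO}$ at fixed $f<1/2$. Two poles are slow. With $\omega=i\mu$ they solve $(\mu+\gamma)[(w+\eta f)\mu+w\gamma_1]+2\eta f\gamma^2=0$, so both are damped. The other two lie near $\pm W$. Near $W$, $\chi\simeq Z/(W-\omega-i\gamma_s)$, where now
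\begin{gather}
W=2\Omega\sqrt{w+\eta f},\qquad Z=\eps\eta f/W,\nonumber\\
\gamma_s=\gamma\,[1+\eta^2f/(w+\eta f)].
\end{gather}
Equation (\ref{char}) reduces to $(\omega-\omega_{LO}+i\Gamma_{LO}/2)(\omega-W+i\gamma_s)=-g^2Z$. Separating real and imaginary parts at threshold, we find a growing root if and only if
\begin{equation}
\label{thr}
\cC\,\Phi>1+\Big(\frac{W-\omega_{LO}}{\gamma_s+\Gamma_{LO}/2}\Big)^2 .
\end{equation}
Here $\cC=g^2/(\Gamma_{loss}\Gamma_{LO})$ is the cooperativity and $\Phi=4Z\gamma/\gamma_s$. In terms of $y=f/w$,
\begin{equation}
\label{Phi}
\Phi(y,\eta)=\frac{2\eta y\sqrt{1+\eta y}}{(1+2y)\,[1+\eta(1+\eta)y]} .
\end{equation}

The Rabi frequency can be chosen to make $W=\omega_{LO}$ at any given $y$. Some choice of Rabi frequency and pump intensity therefore leads to lasing if and only if
\begin{equation}
\label{criterion}
\cC>\cC_{\min}(\eta)=1/\max_{y>0}\Phi(y,\eta).
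\end{equation}
Equation (\ref{Phi}) shows that $\Phi<\eta$. Moreover $\Phi$ increases with $\eta$, since $\partial_\eta\ln\Phi$ is a positive multiple of $2+\eta y(3-2\eta)+\eta^2y^2(1-\eta)$. For $\eta=1$ the maximum lies at $y=(\sqrt{17}-1)/4$ and equals $0.3176$. Consequently
\begin{equation}
\cC_{\min}(\eta)>1/\eta,\qquad \cC_{\min}(\eta)\ge\cC_{\min}(1)\simeq3.15 .
\end{equation}
For the same cavity, the necessary condition of Ref.~\cite{Goulain} reads $\cC>1/2$. The sharp value is at least six times larger, and it diverges as pure dephasing takes over.

For a GaAs well of width $L$, Refs.~\cite{DC,Goulain} give $g^2\simeq0.1\,(N/S)e^2\omega_{LO}L/(\hbar\epsilon_\rho)$ in Gaussian units. Here $N/S$ is the sheet density and $\epsilon_\rho\simeq70$ is the Fr\"ohlich dielectric constant. We take $L=10$ nm, $\omega_{LO}/\Gamma_{LO}=100$ and $\Gamma_{loss}=5$ ps$^{-1}$, and assume an upper-subband lifetime of 1 ps. Then $\eta=0.2$ and $\cC_{\min}\simeq7.8$.

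At $N/S=10^{12}$ cm$^{-2}$ we have $\cC\simeq6.2$. The ideal-boson rate equation would predict a threshold at the modest filling $m/N=1/\cC\simeq0.16$, but Eq.~(\ref{criterion}) shows that resonant continuous pumping never reaches one. At twice this doping, the threshold occurs at $f\simeq0.21$. It requires a bare splitting $2\Omega\simeq1.27\,\omega_{LO}$, about 46 meV, to compensate for saturation. For $\hbar\omega_{12}=150$ meV, the well then absorbs $\hbar\omega_{12}\gamma_1fN/S\simeq10^4$ W/cm$^2$.

In conclusion, we have obtained closed expressions for the stimulated phonon scattering of intersubband polaritons at finite density. Between stationary states the scattering can stay much closer to the bosonic value than Fock states suggest, and at resonance the first-order Pauli correction vanishes. A continuously pumped laser is limited mainly by the bound that dephasing and saturation place on the pump coherence. This sets a minimum doping and calls for a Rabi splitting larger than the phonon energy. The results hold within the model of Eq.~(\ref{H}), and the explicit criterion (\ref{criterion}) assumes resonant pumping with equal, narrow linewidths; other cases are governed by Eq.~(\ref{char}). We have not studied the stability of the planar two-mode waves or the driven state above threshold.

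\end{document}
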